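\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}

\title[A short proof of Sato's estimate]
{A short proof of Sato's estimate\\ for rough singular Radon transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42B20}

\begin{document}

\begin{abstract}
We give a short proof of Sato's $L^p$ estimate for singular integrals along
odd polynomial mappings, with kernels that are rough in both the radial and
the angular variable. The proof uses neither Littlewood--Paley theory nor
maximal functions of rough measures, and it involves no induction. It also
lowers the factor $(q-1)^{-1}(s-1)^{-1}$ in the estimate to $\max(q',s')$.
The $L\log L$ theorem follows by extrapolation.
\end{abstract}

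\maketitle

\section{Introduction}

Fix $n\ge2$ and write $\sigma$ for surface measure on $S^{n-1}$. The kernels
considered here are $K(y)=h(|y|)\Omega(y/|y|)|y|^{-n}$, where
$\Omega\in L^1(S^{n-1})$,
\begin{equation}\label{mean}
\int_{S^{n-1}}\Omega\,d\sigma=0,
\end{equation}
and $h$ lies in one of the spaces $\Delta_s$, $s\ge1$, with norm
\[
\|h\|_{\Delta_s}=\sup_{k\in\Z}
\Big(\int_{2^k}^{2^{k+1}}|h(r)|^s\,\frac{dr}{r}\Big)^{1/s}.
\]
Let $P:\R^n\to\R^d$ be a nonzero polynomial mapping of degree at most $M$
which is odd, that is, $P(-y)=-P(y)$. For $0<a<b<\infty$ put
\begin{equation}\label{T}
T_{a,b}f(x)=\int_{a<|y|\le b}f(x-P(y))K(y)\,dy,\qquad
Tf(x)=\lim_{a\to0,\ b\to\infty}T_{a,b}f(x).
\end{equation}
Under the hypotheses of either theorem below, the limit exists at every point
when $f$ is a Schwartz function. This is checked at the end of Section 2.

For $P(y)=y$ and $h=1$, Calder\'on and Zygmund \cite{CZ} proved that $T$ is
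bounded on $L^p$, $1<p<\infty$, whenever $\Omega\in L\log L$. The radial
factor was introduced by R.~Fefferman \cite{F}, and Duoandikoetxea and Rubio
de Francia \cite{DR} gave a general method for such kernels. Polynomial
mappings were treated by Fan and Pan \cite{FP} and by Al-Salman and Pan
\cite{AP}. The latter authors obtained boundedness for odd $P$,
$\Omega\in L\log L$ and $h\in\Delta_s$, $s>1$. Sato \cite[Theorem 1]{Sa} then
proved a quantitative estimate from which their result follows by
extrapolation; see \cite{Sa2,Sa3} for analogues along other surfaces. We prove
his estimate in the following form, where $q'=q/(q-1)$.

\begin{theorem}\label{main}
Let $q,s\in(1,2]$, let $\Omega\in L^q(S^{n-1})$ satisfy \eqref{mean}, and let
$h\in\Delta_s$. For $1<p<\infty$ and every Schwartz function $f$ on $\R^d$,
\[
\|Tf\|_p\le C_p\max(q',s')\,\|\Omega\|_q\|h\|_{\Delta_s}\|f\|_p,
\]
where $C_p$ depends only on $p$, $n$ and $M$. The same bound holds for every
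$T_{a,b}$ and all $f\in L^p(\R^d)$.
\end{theorem}

Since $\max(q',s')\le2(q-1)^{-1}(s-1)^{-1}$, this contains
\cite[Theorem 1]{Sa}, including its uniformity in the coefficients of $P$.

To state the extrapolated result, split a function $g$ as $\sum_{m\ge0}g_m$,
where
\begin{equation}\label{split}
g_0=g\chi_{\{|g|\le2\}},\qquad
g_m=g\chi_{\{2^{2^{m-1}}<|g|\le2^{2^m}\}}\quad(m\ge1).
\end{equation}

\begin{theorem}\label{extra}
Let $\Omega\in L\log L(S^{n-1})$ satisfy \eqref{mean}, and suppose that
\begin{equation}\label{hcond}
\sum_{m\ge0}2^m\|h_m\|_{\Delta_1}<\infty.
\end{equation}
Then $T$ is bounded on $L^p(\R^d)$ for $1<p<\infty$, uniformly over odd $P$ of
degree at most $M$.
\end{theorem}

The hypothesis $h\in\mathcal N_1$ of \cite[Theorem 2]{Sa} is equivalent to
$\sum_{i\ge2}i\|h\chi_{\{2^{i-1}<|h|\le2^i\}}\|_{\Delta_1}<\infty$, so it
implies \eqref{hcond}. Condition \eqref{hcond} also holds if
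$|h|\log^\alpha(2+|h|)\in\Delta_1$ for some $\alpha>1$, because then
$\|h_m\|_{\Delta_1}=O(2^{-\alpha m})$. The corresponding statement in
\cite{Sa} has $\alpha>2$. The maximal operators of \cite[Section 4]{Sa} are
not treated here.

Theorem \ref{main} is proved in Section 2. The proof in \cite{Sa} removes the
homogeneous parts of $P$ one at a time. At each stage it bounds a rough maximal
function by iterating Littlewood--Paley and vector-valued inequalities along a
sequence of exponents. We avoid all of this. After lifting to a space with a
single family of dilations, we smooth each dyadic piece of the kernel at $2^{-N}$
times its own scale. The smoothed kernel has H\"ormander constant $O(N+1)$, and
the error has $L^2$ operator norm $O(\eps^{-1}2^{-\eps N})$, where
$\eps^{-1}\approx\max(q',s')$. Letting $N$ run through the multiples of
$\eps^{-1}$ and interpolating gives the theorem. Apart from the Riesz--Thorin
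theorem, we quote only van der Corput's lemma and the Calder\'on--Zygmund
theorem. Section 3 contains the proof of Theorem \ref{extra}.

The individual devices are known. The lifting is the method of descent
\cite[Chapter XI, \S2.4]{St}, proved by Calder\'on's transference argument
\cite{C}. Splitting a rough operator into Calder\'on--Zygmund pieces with
decaying $L^2$ norms is a standard method; see Watson \cite{W} and the account
in \cite[Section 2]{O}. Hyt\"onen, Roncal and Tapiola \cite{HRT} spaced out the
smoothing scales to improve a weighted bound. Our spacing $\eps^{-1}$ plays the
role of the lacunary ratio $2^{q's'}$ in \cite{Sa}, which was in turn suggested
by \cite{AP}. Cen \cite{Ce} balances two similar terms for multilinear
operators. The $L^2$ argument in Lemma \ref{decay} follows \cite{DR,FP}, and
Lemma \ref{sphere} is a spherical version of an inequality of Ricci and Stein
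\cite{RS}. The contribution of this note is to combine these devices so that
they give Sato's estimate directly, with a smaller constant.

Unless we say otherwise, $C$ and $c$ are positive constants depending only on
$n$ and $M$, and $C_p$ may also depend on $p$.

\section{Proof of Theorem \ref{main}}

Let $\Gamma$ be the set of multi-indices $\gamma=(\gamma_1,\dots,\gamma_n)$
with $|\gamma|$ odd and at most $M$. Put
$\Phi(y)=(y^\gamma)_{\gamma\in\Gamma}\in\R^\Gamma$. Since $P$ is odd,
$P=L\circ\Phi$ for a linear map $L:\R^\Gamma\to\R^d$. On $\R^\Gamma$ define
\[
\delta_tx=(t^{|\gamma|}x_\gamma)_\gamma,\qquad
\rho(x)=\max_\gamma|x_\gamma|^{1/|\gamma|},\qquad
|x|_\infty=\max_\gamma|x_\gamma|.
\]
Then $\Phi(ty)=\delta_t\Phi(y)$ and $\rho(\delta_tx)=t\rho(x)$ for $t>0$, and
$\rho(x+z)\le\rho(x)+\rho(z)$. Moreover,
\begin{equation}\label{rho}
|x|_\infty\le\rho(x)\ \text{ if }\rho(x)\le1,\qquad
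|x|_\infty\ge\rho(x)\ \text{ if }\rho(x)\ge1.
\end{equation}
For a finite measure $\nu$ we write $\|\nu\|$ for its total variation,
$\hat\nu(\xi)=\int e^{-2\pi i\langle x,\xi\rangle}d\nu(x)$, and $D_t\nu$ for
its image under $\delta_t$. Thus $\|D_t\nu\|=\|\nu\|$ and
$\widehat{D_t\nu}(\xi)=\hat\nu(\delta_t\xi)$. Integrable functions are
identified with measures.

Fix $0<a<b<\infty$, let $\tilde h=h\chi_{(a,b]}$, and define measures $\nu_k$,
$k\in\Z$, on $\R^\Gamma$ by
\[
\int F\,d\nu_k=\int_{1/2}^1\int_{S^{n-1}}
F(\Phi(r\theta))\,\tilde h(2^kr)\Omega(\theta)\,d\sigma(\theta)\frac{dr}{r}.
\]
They are supported in $\{\rho\le1\}$, only finitely many of them are nonzero,
and $\hat\nu_k(0)=0$ by \eqref{mean}. In polar coordinates we see that
\begin{equation}\label{lift}
T_{a,b}f(x)=\int f(x-Lz)\,d\mu(z),\qquad\text{where }\ \mu=\sum_kD_{2^k}\nu_k.
\end{equation}
Set $A=\|\Omega\|_q\|h\|_{\Delta_s}$, $u=\min(q,s)$ and $\kappa=1/(4M)$. Note
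that $u'=\max(q',s')$. The theorem rests on two independent lemmas.

\begin{lemma}\label{decay}
For all $k$ and all $\xi\ne0$ we have $\|\nu_k\|\le CA$ and
$|\hat\nu_k(\xi)|\le CA\rho(\xi)^{-\kappa/u'}$.
\end{lemma}

\begin{lemma}\label{sum}
Let $0<\eps\le1/2$. Let $\nu_k$, $k\in\Z$, be any complex measures supported in
$\{\rho\le1\}$, all but finitely many of them zero, such that
\[
\|\nu_k\|\le1,\qquad\hat\nu_k(0)=0,\qquad
|\hat\nu_k(\xi)|\le\rho(\xi)^{-\eps}\quad(\xi\ne0).
\]
Then $\mu=\sum_kD_{2^k}\nu_k$ satisfies
$\|\mu*F\|_p\le C_p\eps^{-1}\|F\|_p$ for $1<p<\infty$.
\end{lemma}

We begin with Lemma \ref{sum}. For $G\in C_c^\infty(\R^\Gamma)$ let
\[
[G]=\sup_{z\ne0}\int_{\rho(x)\ge2\rho(z)}|G(x-z)-G(x)|\,dx
\]
be its H\"ormander constant. The Calder\'on--Zygmund theorem for the metric
$\rho(x-z)$ (see \cite[Chapter I, \S5, Theorem 3]{St}, and use duality for
$p>2$) states that
\begin{equation}\label{CZ}
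\|G*F\|_p\le C_p\big(\|\hat G\|_\infty+[G]\big)\|F\|_p,\qquad1<p<\infty.
\end{equation}

\begin{proof}[Proof of Lemma \ref{sum}]
Fix a smooth $\varphi\ge0$ supported in $\{\rho\le1\}$ with $\int\varphi=1$.
For real $N\ge0$ put
\[
G_N=\sum_kg_{k,N},\qquad g_{k,N}=(D_{2^k}\nu_k)*(D_{2^{k-N}}\varphi).
\]
We claim that
\begin{gather}
\|\hat G_0\|_\infty\le C\eps^{-1},\qquad
\|\hat\mu-\hat G_N\|_\infty\le C\eps^{-1}2^{-\eps N},\label{L2}\\
[G_N]\le C(N+1).\label{Hor}
\end{gather}

To prove \eqref{L2}, note that for every $t>0$, summing two geometric series,
\[
\Sigma(t):=\sum_{k\in\Z}(2^kt)^{-\eps}\min(1,2^kt)
\le\frac1{1-2^{-\eps}}+\frac1{1-2^{-1/2}}\le C\eps^{-1}.
\]
By the mean value theorem and \eqref{rho}, both $|\hat\nu_k(\xi)|$ and
$|1-\hat\varphi(\xi)|$ are at most $C\min(1,\rho(\xi))$. So for
$t=\rho(\xi)>0$ we get
\begin{gather*}
|\hat G_0(\xi)|\le C\sum_k\min\big(2^kt,(2^kt)^{-\eps}\big)\le C\Sigma(t),\\
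|\hat\mu(\xi)-\hat G_N(\xi)|\le C\sum_k(2^kt)^{-\eps}\min(1,2^{k-N}t)
=C2^{-\eps N}\Sigma(2^{-N}t).
\end{gather*}

To prove \eqref{Hor}, fix $z\ne0$. Since $\|\nu_k\|\le1$, rescaling and
\eqref{rho} give
\[
\|g_{k,N}(\cdot-z)-g_{k,N}\|_1
\le\|\varphi(\cdot-\delta_{2^{N-k}}z)-\varphi\|_1
\le C\min(1,2^{N-k}\rho(z)).
\]
The function $g_{k,N}$ is supported in $\{\rho\le2^{k+1}\}$. If
$\rho(x)\ge2\rho(z)$, then both $\rho(x)$ and $\rho(x-z)$ are at least
$\rho(z)$. Hence only those $k$ with $2^{k+1}\ge\rho(z)$ contribute to the
integral defining $[G_N]$. At most $N+2$ of them satisfy $2^k\le2^N\rho(z)$, and
over the others $2^{N-k}\rho(z)$ sums to at most $2$. This proves \eqref{Hor}.

Now let $H_0=G_0$ and $H_j=G_{j/\eps}-G_{(j-1)/\eps}$ for $j\ge1$. By
\eqref{L2} and \eqref{Hor},
\[
\|\hat H_j\|_\infty\le C\eps^{-1}2^{-j},\qquad[H_j]\le C\eps^{-1}(j+1).
\]
Given $p$, choose $p_1\in(1,\infty)$ and $\tau\in(0,1)$ with
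$1/p=\tau/2+(1-\tau)/p_1$. We use Plancherel's theorem on $L^2$ and \eqref{CZ}
on $L^{p_1}$, and interpolate to obtain
\[
\|H_j*F\|_p\le C_p\eps^{-1}(j+1)2^{-\tau j}\|F\|_p.
\]
Summing over $0\le j\le J$ gives $\|G_{J/\eps}*F\|_p\le C_p\eps^{-1}\|F\|_p$.
Finally, $G_N*F\to\mu*F$ in $L^p$ as $N\to\infty$, because the sum over $k$ is
finite and $D_{2^{k-N}}\varphi$ is an approximate identity.
\end{proof}

For Lemma \ref{decay} we need van der Corput's lemma for polynomial phases
\cite[Proposition 2.1]{SW}: if $b_1,\dots,b_M$ are real and not all zero, then
\begin{equation}\label{vdC}
\Big|\int_{1/2}^1\exp\Big(i\sum_{j=1}^Mb_jr^j\Big)dr\Big|
\le C\big(\max_j|b_j|\big)^{-1/M}.
\end{equation}
We also need the next lemma, which is where oddness matters.

\begin{lemma}\label{sphere}
Let $Q$ be an odd real polynomial on $\R^n$ of degree at most $M$, with
$\|Q\|:=\max_{S^{n-1}}|Q|>0$. Then for every $\lambda\in\R$,
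\[
\int_{S^{n-1}}|Q(\theta)-\lambda|^{-\kappa}\,d\sigma(\theta)
\le C\|Q\|^{-\kappa}.
\]
\end{lemma}

\begin{proof}
Being odd, $Q$ takes both values $\pm\|Q\|$ on the sphere. So
$|Q(\theta_0)-\lambda|\ge\|Q\|$ for some $\theta_0\in S^{n-1}$. For a unit
vector $\eta\perp\theta_0$, the function
$v(t)=Q(\theta_0\cos t+\eta\sin t)-\lambda$ is a trigonometric polynomial of
degree at most $M$. Thus $e^{iMt}v(t)$ is a nonzero polynomial in $e^{it}$. If
$z_1,\dots,z_m$ are its roots, then $m\le2M$ and
\[
\frac{\|Q\|}{|v(t)|}\le\frac{|v(0)|}{|v(t)|}
=\prod_{l=1}^m\frac{|1-z_l|}{|e^{it}-z_l|}
\le\prod_{l=1}^m\Big(1+\frac2{|e^{it}-z_l|}\Big).
\]
The integral $\int_0^\pi|e^{it}-z|^{-1/2}dt$ is bounded uniformly in
$z\in\mathbb C$, and $2M\kappa=1/2$. H\"older's inequality with $2M$ factors
therefore gives $\int_0^\pi|v(t)|^{-\kappa}dt\le C\|Q\|^{-\kappa}$. Now
integrate in $\eta$, using $d\sigma=(\sin t)^{n-2}dt\,d\eta$.
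\end{proof}

\begin{proof}[Proof of Lemma \ref{decay}]
Let $g(r)=\tilde h(2^kr)/r$. By H\"older's inequality,
\begin{equation}\label{size}
\|\nu_k\|\le C\|g\|_{L^u(1/2,1)}\|\Omega\|_u,\qquad
\|g\|_{L^u(1/2,1)}\|\Omega\|_u\le CA.
\end{equation}
This proves the first assertion, and also the second when $\rho(\xi)\le1$.

Suppose that $\rho(\xi)>1$. Write
$\langle\xi,\Phi(r\theta)\rangle=\sum_jr^jQ_j(\theta)$, where $j$ is odd and
$Q_j(\theta)=\sum_{|\gamma|=j}\xi_\gamma\theta^\gamma$. Let $Q$ be a $Q_j$
that has a coefficient of modulus $|\xi|_\infty$. A homogeneous polynomial is
determined by its values on the sphere. So equivalence of norms in finite
dimensions and \eqref{rho} give $\|Q\|\ge c|\xi|_\infty\ge c\rho(\xi)$.
Consider the operator
\[
U\psi(r)=\int_{S^{n-1}}e^{-2\pi i\langle\xi,\Phi(r\theta)\rangle}
\psi(\theta)\,d\sigma(\theta),\qquad1/2<r<1.
\]
Expand $|U\psi(r)|^2$, integrate in $r$ by \eqref{vdC}, and use
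$\min(1,t^{-1/M})\le t^{-\kappa}$. This yields
\begin{align*}
\|U\psi\|_2^2
&\le C\iint\frac{|\psi(\theta)||\psi(\omega)|}{|Q(\theta)-Q(\omega)|^\kappa}
\,d\sigma(\theta)d\sigma(\omega)\\
&\le C\iint\frac{|\psi(\omega)|^2}{|Q(\theta)-Q(\omega)|^\kappa}
\,d\sigma(\theta)d\sigma(\omega)
\le C\rho(\xi)^{-\kappa}\|\psi\|_2^2,
\end{align*}
by symmetry and Lemma \ref{sphere} with $\lambda=Q(\omega)$. Also
$\|U\psi\|_\infty\le\|\psi\|_1$. The Riesz--Thorin theorem, with weight $2/u'$
on the $L^2$ estimate, gives
$\|U\Omega\|_{u'}\le C\rho(\xi)^{-\kappa/u'}\|\Omega\|_u$. Since
$\hat\nu_k(\xi)=\int_{1/2}^1g(r)U\Omega(r)\,dr$, the lemma follows from
H\"older's inequality and \eqref{size}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume $A>0$. By Lemma \ref{decay}, the measures $\nu_k/(CA)$ satisfy
the hypotheses of Lemma \ref{sum} with $\eps=\kappa/u'$. Hence the measure
$\mu$ in \eqref{lift} obeys $\|\mu*F\|_p\le B\|F\|_p$, where $B=C_pu'A$.

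To pass to $\R^d$, choose $R_0$ so that $\mu$ is supported in
$\{|z|_\infty\le R_0\}$. For a Schwartz function $f$, a point $x\in\R^d$ and
$R>0$, let $F_x(w)=f(x+Lw)\chi_{\{|w|_\infty\le R+R_0\}}$. By \eqref{lift},
$\mu*F_x(w)=T_{a,b}f(x+Lw)$ when $|w|_\infty\le R$. Thus
\[
\int_{|w|_\infty\le R}|T_{a,b}f(x+Lw)|^p\,dw
\le B^p\int_{|w|_\infty\le R+R_0}|f(x+Lw)|^p\,dw.
\]
Integrating in $x$, we find
$\|T_{a,b}f\|_p^p\le B^p(1+R_0/R)^{\#\Gamma}\|f\|_p^p$. Letting $R\to\infty$
gives $\|T_{a,b}f\|_p\le B\|f\|_p$. This extends to all $f\in L^p$, since
$T_{a,b}$ is convolution with a finite measure. The constant $B$ does not depend
on $a$, $b$ or $L$, and Fatou's lemma gives the estimate for $T$.
\end{proof}

It remains to check that the limit in \eqref{T} exists for Schwartz $f$. We
assume only $\Omega\in L\log L$, \eqref{mean} and $h\in\Delta_1$, and here the
constants may depend on $f$, $P$ and $x$. On $|y|\le1$, condition \eqref{mean}
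lets us replace $f(x-P(y))$ by $f(x-P(y))-f(x)=O(|y|)$, and $|y|K(y)$ is
integrable there. For large $|y|$, take a nonzero component $P_i$ of $P$. Then
$\|P_i(r\,\cdot)\|\ge cr$ for large $r$, and $|f(w)|\le C|w_i|^{-\kappa}$. So
Lemma \ref{sphere} gives
$\int|f(x-P(r\theta))|\,d\sigma(\theta)\le Cr^{-\kappa}$. Splitting $\Omega$ at
height $2^{k\kappa/2}$, we get for large $k$
\[
\int_{2^k<|y|\le2^{k+1}}|f(x-P(y))K(y)|\,dy
\le C\|h\|_{\Delta_1}
\Big(2^{-k\kappa/2}+\int_{|\Omega|>2^{k\kappa/2}}|\Omega|\,d\sigma\Big).
\]
The right side is summable in $k$ because $\Omega\in L\log L$. Thus the
integral converges absolutely at infinity.

\section{Proof of Theorem \ref{extra}}

We use the extrapolation argument of \cite[Chapter XII]{Z} and
\cite[Section 3]{Sa}, with the coarser level sets \eqref{split}. Let
$u_m=1+2^{-m}$, so that $u_m'=2^m+1$. For $t\ge0$,
\[
t^{1/u_m}\le(t+4^{-m})^{1/u_m}\le4^{m/u_m'}(t+4^{-m})\le2(t+4^{-m}).
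\]
Since $|h_m|^{u_m}\le2|h_m|$, it follows that
$\|h_m\|_{\Delta_{u_m}}\le4(\|h_m\|_{\Delta_1}+4^{-m})$. In the same way,
$\|\Omega_l\|_{u_l}\le4(\|\Omega_l\|_1+4^{-l})$. We also have
$\sum_l2^l\|\Omega_l\|_1\le C\int|\Omega|\log(2+|\Omega|)\,d\sigma$. Together
with \eqref{hcond}, this shows that
\[
X=\sum_{l\ge0}2^l\|\Omega_l\|_{u_l}<\infty,\qquad
Y=\sum_{m\ge0}2^m\|h_m\|_{\Delta_{u_m}}<\infty.
\]
Let $\tilde\Omega_l$ be $\Omega_l$ minus its mean value, so that
$\|\tilde\Omega_l\|_{u_l}\le2\|\Omega_l\|_{u_l}$. Then
$\Omega=\sum_l\tilde\Omega_l$ in $L^1$ by \eqref{mean}, and $h=\sum_mh_m$ in
$\Delta_1$. For fixed $a$ and $b$, the map $(\Omega,h)\mapsto T_{a,b}f$ is
bilinear and bounded from $L^1\times\Delta_1$ to $L^p$. We may therefore apply
Theorem \ref{main} to each pair $(\tilde\Omega_l,h_m)$ and sum. As
$\max(u_l',u_m')\le2^{l+m+1}$, we obtain
\[
\|T_{a,b}f\|_p\le C_pXY\|f\|_p.
\]
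Fatou's lemma gives the same bound for $T$. \qed

\end{document}
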